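\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bG{{\mathbb G}}
\newcommand\bN{{\mathbb N}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bfmu{\boldsymbol{\mu}}
\newcommand\bfalpha{\boldsymbol{\alpha}}
\newcommand\bfG{{\mathbf G}}
\newcommand\bfH{{\mathbf H}}
\newcommand\bfJ{{\mathbf J}}
\newcommand\bfN{{\mathbf N}}
\newcommand\bfP{{\mathbf P}}
\newcommand\bfS{{\mathbf S}}
\newcommand\bfV{{\mathbf V}}
\newcommand\bfPic{\mathbf{Pic}}
\newcommand\cB{{\mathcal B}}
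\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cU{{\mathcal U}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\red{{\rm red}}
\DeclareMathOperator\Alb{Alb}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\lcm{lcm}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\res{res}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Spec{Spec}

\numberwithin{equation}{section}

\title{Wild fibres of genus one fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To a multiple fibre of an elliptic or quasi-elliptic surface in characteristic $p$, we attach a finite sequence of virtual multiplicities. It determines the contribution of the fibre to the canonical bundle formula and to the torsion of $R^1f_*\cO$. We find all sequences that occur with a given Jacobian. We also express the order of the torsion N\'eron--Severi group scheme in these terms, and show that virtual multiplicities are invariant under deformation and under lifting to characteristic $0$. This applies to $G$-normal curves, where $G$ is any finite subgroup scheme of an elliptic curve.
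\end{abstract}

\section{Introduction}
\label{sec:int}

The starting point of this paper is the Hurwitz formula obtained by Brion in \cite{Br24b} for equivariantly normal varieties under linearly reductive group schemes. Its first use was in the theory of elliptic surfaces. A finite subgroup scheme $G$ of an elliptic curve $E_0$ and a $G$-normal curve $Z$ in the sense of \cite{Br24a} define an elliptic fibration $E_0 \times^G Z \to Z/G$, and the Hurwitz formula for $Z$ amounts to the canonical bundle formula for this fibration \cite{FM}. When $G$ is linearly reductive, all multiple fibres are tame. Here we deal with wild fibres, on arbitrary elliptic or quasi-elliptic surfaces.

Let $f : X \to Y$ be a relatively minimal genus one fibration over an algebraically closed field $k$ of characteristic $p > 0$. Write the fibre at $y \in Y$ as $mD$, where $m$ is its multiplicity. The canonical bundle formula of Bombieri and Mumford \cite{BM77} involves two further local invariants: the length $\ell$ of the torsion of $R^1f_*\cO_X$ at $y$, and the integer $0 \leq a < m$ such that $\omega_X \simeq \cO_X(aD)$ near the fibre. The fibre is \emph{tame} if $\ell = 0$, and then $a = m-1$ as over the complex numbers. Otherwise it is \emph{wild}. We determine which invariants occur for wild fibres, what these fibres contribute to the Picard scheme, and how they behave in families.

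All three answers are stated in terms of one sequence. Let $\nu_N$ be the order of $\cO_X(D)$ on the scheme $ND$, with $\nu_0 = 1$. For any integer $n \geq 0$ there is a unique $N$ such that $1/\nu_1 + \cdots + 1/\nu_N = n$, and we set
\[ m_n = m_{y,n} = m/\nu_N. \]
Then $m_0 = m$, each $m_{n+1}$ is a power of $p$ dividing $m_n$, and $m_n = 1$ for large $n$. We call the $m_n$ the \emph{virtual multiplicities} of the fibre. They determine the torsion module of $R^1f_*\cO_X$ (Proposition \ref{prop:can}), and we have
\begin{equation}\label{eqn:la}
\ell + \frac{a}{m} = \sum_{n \geq 0} \Big( 1 - \frac{1}{m_n} \Big).
\end{equation}
If $F$ denotes a fibre, then
\begin{equation}\label{eqn:can}
K_X \equiv \Big( 2g(Y) - 2 + \chi(\cO_X) + \sum_{y,n} \big( 1 - \frac{1}{m_{y,n}} \big) \Big) F.
\end{equation}
For elliptic fibrations, these two formulas restate results of Raynaud, see \cite{BT14}. They suggest viewing a wild fibre as a collision of tame fibres of multiplicities $m_0, m_1, \ldots$; a numerical observation of this kind appears in \cite[E.7.9]{Re97}.

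Our first result lists the possible sequences. Write $m = m'p^r$ with $m'$ prime to $p$. For $1 \leq j \leq r$, let $u_j$ be the largest $n$ such that $p^{r-j+1}$ divides $m_n$. The sequence $(m_n)$ is equivalent to $m'$ together with the \emph{breaks} $u_1 \leq \cdots \leq u_r$.

Let $E$ be an elliptic curve over $K = k((t))$. Denote by $h$ the valuation of the Hasse invariant of a minimal equation, and by $\Delta$ its discriminant. If $p \geq 5$, set $e = (p^2-1) v(\Delta)/12$; a definition valid for all $p$ is given in Section \ref{sec:class}. For $n \in \bN = \{0,1,\ldots\}$, let
\[ \rho(n) = \min(pn + h, \, p^2 n + e), \qquad
\cB = \bN \setminus \{ \rho(n) ~\vert~ pn + h \neq p^2 n + e \}. \]

\begin{thm}\label{thm:class}
There exists a fibre with Jacobian $E$ and invariants $(m'; u_1, \ldots, u_r)$ if and only if the following conditions hold:
\begin{enumerate}
\item[{\rm (i)}] If $E$ has additive reduction, then $m' = 1$.
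\item[{\rm (ii)}] If $r \geq 1$, then $u_1 \in \cB$.
\item[{\rm (iii)}] For $1 \leq j < r$, we have $u_{j+1} \geq \rho(u_j)$, and $u_{j+1} \in \cB$ if this inequality is strict.
\end{enumerate}
For any quasi-elliptic Jacobian, the multiple fibres have multiplicity $p$, and every break $u_1 \geq 0$ occurs.
\end{thm}

With (\ref{eqn:la}), this gives all triples $(m,\ell,a)$. Necessary conditions for small $\ell$, and many examples, were obtained in \cite{BM77, KU85}, and Mitsui \cite{Mit16} determined $\ell$ and $a$ for a given fibration through their behaviour under base change. For multiplicative or ordinary reduction, wild fibres are governed by cyclic extensions of $K$ (see \cite{KU85, LLR04, Zi19}), and our conditions are essentially those of Schmid \cite{Sch37} for the upper breaks of such extensions. To our knowledge, no list covering the remaining reduction types was available.

Wild fibres are a standard source of nonreduced Picard schemes \cite{Li09}. The tangent space is given by the lengths $\ell$; our second result gives the order and the composition factors.

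\begin{thm}\label{thm:pic}
Assume that $\chi(\cO_X) > 0$. Then $(\bfPic^0_X)_{\red} = \bfPic^0_Y$, and the finite group scheme $\bfPic^{\tau}_X/\bfPic^0_Y$ has order
\[ \frac{\prod_{y,n} m_{y,n}}{\lcm_y (m_{y,0})}. \]
Its identity component is a product indexed by the wild fibres. The factor at $y$ is an iterated extension of the infinitesimal subgroup of order $m_{y,1}$ of $\bfPic^0_{D_y}$ and of the group schemes $\bfalpha_{m_{y,n}}$, $n \geq 2$.
\end{thm}

There is a similar formula for the surfaces $E_0 \times^G Z$, along with a Hurwitz formula for $Z$ (Proposition \ref{prop:curves}). The Picard schemes of these surfaces were recently studied by Fong, Maccan and Modin \cite{FMM}, who determine them in Kodaira dimension $0$ and leave open a uniform description in Kodaira dimension $1$.

Over the complex numbers, the multiplicities of the fibres are deformation invariants, see \cite{Ii70}. This fails in characteristic $p$, where a wild fibre may deform to several tame ones \cite{KU85}. Virtual multiplicities restore the invariance.

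\begin{thm}\label{thm:def}
Let $V$ be a complete discrete valuation ring of any characteristic, with residue field $k$. Let $\cX \to \cY$ be a morphism of smooth projective $V$-schemes whose special and geometric generic fibres are relatively minimal genus one fibrations. Then these two fibrations have the same virtual multiplicities $m_{y,n} > 1$, counted with repetitions.
\end{thm}

In particular, the multiple fibres of any lifting of $f$ to characteristic $0$ have exactly the multiplicities $m_{y,n} > 1$.

The paper is organized as follows. Section \ref{sec:gof} sets up the homomorphism $q$ from the Picard group of a local fibration to the N\'eron model of its Jacobian. In Section \ref{sec:ram}, we show that $q$ behaves like the norm of a cyclic extension of local fields. This analogy is due to Raynaud and to Bertapelle and Tong \cite{BT14}, who introduced the Herbrand functions and compared the filtrations for elliptic curves. We reprove what we need, so as to include the quasi-elliptic case; the main new point is the degree of $q$ as a morphism of group schemes. Section \ref{sec:duality} establishes a form of Shafarevich duality adapted to $q$. Theorem \ref{thm:class} is proved in Section \ref{sec:class}, and Theorem \ref{thm:pic} in Section \ref{sec:pic}. Section \ref{sec:curves} treats equivariantly normal curves, and Section \ref{sec:def} contains the proof of Theorem \ref{thm:def}.

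\section{Genus one fibrations}
\label{sec:gof}

We fix an algebraically closed field $k$ of characteristic $p > 0$. (Everything up to Lemma \ref{lem:res} also holds in characteristic $0$, with the same proofs; this is used in Section \ref{sec:def}.) A \emph{genus one fibration} is a morphism $f : X \to Y$ from a smooth projective surface to a smooth projective curve, such that the generic fibre is geometrically integral of arithmetic genus $1$ and no fibre contains a $(-1)$-curve.

Up to Section \ref{sec:class}, we work locally. So we let $R = k[[t]]$, $K = k((t))$, $S = \Spec(R)$, and $f : X \to S$ is projective and flat, with $X$ regular and the same conditions on the fibres. The \emph{Jacobian} $E = \bfPic^0_{X_K}$ is an elliptic curve or, in the quasi-elliptic case, a nontrivial form of $\bG_a$. It has a N\'eron model of finite type \cite[Thm.~9.5/4]{BLR90}, whose identity component we denote by $J$. The smooth locus of $X_K$ is an $E$-torsor, with class $\xi \in H^1(K,E)$. Every class arises in this way: twist the regular completion $\bar{E}$ of $E$, and take the minimal regular model.

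Write the closed fibre as $mD$, where the multiplicities of $D$ are coprime, and let $\cI = \cO_X(-D)$. We recall some standard facts \cite{Mu69, BM77}. The sheaves $\cI$ and $\omega_{X/S}$ have degree $0$ on every component of $D$, and every vertical divisor with this property is a multiple of $D$. If $\cL$ is an invertible sheaf on $D$ of degree $0$ on every component, then
\begin{equation}\label{eqn:mumford}
h^0(\cL) = h^1(\cL) = \begin{cases} 1 & \text{if $\cL$ is trivial,} \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
This remains true after any extension of $k$. The subgroup $\Gamma \subset \Pic(X)$ generated by $\cI$ is cyclic of order $m$.

Let $\bfP_N = \bfPic^0_{ND}$, a smooth connected algebraic group over $k$, and let $\bfP = \varprojlim \bfP_N$. If $A$ is a field extension of $k$ or a finite local $k$-algebra, then $\bfP(A)$ is the group of invertible sheaves on $X \otimes_R A[[t]]$ of degree $0$ on every component of $D$; this follows from Grothendieck's existence theorem, as $D$ has a $k$-point. Set
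\[ \bfP^N = \ker(\bfP \to \bfP_N), \qquad \gr^N \bfP = \bfP^N/\bfP^{N+1}. \]
Thus $\bfP^0 = \bfP$ and $\gr^0 \bfP = \bfPic^0_D$ has dimension $1$. For $N \geq 1$, the group $\gr^N \bfP$ is the quotient of the vector group $H^1(\cI^N\vert_D)$ by the image of the unit group of $H^0(\cO_{ND})$. That unit group is smooth and connected. So either $\gr^N \bfP = 0$, or $\gr^N \bfP = H^1(\cI^N\vert_D) \simeq \bG_a$.

Likewise, let $\bfJ_n$ be the smooth connected group with $\bfJ_n(A) = J(A[t]/(t^n))$, and define $\bfJ$, $\bfJ^n$ and $\gr^n \bfJ$ as above. Then $\gr^0 \bfJ = J_k$, and $\gr^n \bfJ \simeq \bG_a$ for $n \geq 1$.

Let $\cP$ be the stack over $S$ whose $T$-points are the invertible sheaves on $X_T$ of degree $0$ on every component of every geometric fibre. It is algebraic and smooth over $S$, with connected fibres. By the N\'eron property, the map $\cP_K \to E$ extends uniquely to
\[ q : \cP \longrightarrow J, \]
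and $q$ takes tensor products to sums. It induces homomorphisms $\bfP_{nm} \to \bfJ_n$, and hence $q : \bfP \to \bfJ$.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item[{\rm (i)}] The maps $\bfP \to \bfJ_n$ are surjective, and $\Gamma$ is the kernel of $\bfP(k) \to \bfJ(k)$.
\item[{\rm (ii)}] For $\cL \in \cP(T)$, the Fitting ideal of $R^1f_{T*}\cL$ is the ideal of the closed subscheme $q(\cL)^{-1}(0) \subset T$.
\item[{\rm (iii)}] If $X_T \to T$ has geometrically integral fibres, then this ideal is zero if and only if $\cL$ is pulled back from $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $\Br(K) = 0$, every point of $E(K)$ comes from an invertible sheaf on $X$. Modulo the multidegrees of vertical divisors, its multidegree lies in a fixed finite group. So $q(\bfP(k))$ has finite index in $J(R)$, and $\bfP \to \bfJ_n$ is surjective since $\bfJ_n$ is smooth and connected. A sheaf in the kernel is given by a vertical divisor, which must be a multiple of $D$.

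(ii) Locally on $T$, the complex $Rf_{T*}\cL$ is given by a map of free modules of equal rank, whose determinant generates the Fitting ideal. This defines a locally principal closed substack $\Theta \subset \cP$, and we must show that $\Theta = q^{-1}(0)$.

Over $\bar{K}$, identify $E$ with the smooth locus of $X$ via $x \mapsto \cO(x - o)$. The cohomology of $\cO(x-o)$ is computed by the evaluation at $o$ of the canonical section of $\cO(x)$. This vanishes exactly at $x = o$, to order one. So $\Theta$ and $q^{-1}(0)$ agree over $K$. As $\cP$ is regular and $\cP_k$ is irreducible, it remains to check that neither contains $\cP_k$. For $q^{-1}(0)$ this follows from (i). For $\Theta$, choose $\cL \in \bfP(k)$ whose restriction to $D$ is not a power of $\cI\vert_D$; then $\cL\vert_{mD}$ has no cohomology by (\ref{eqn:mumford}).

(iii) Here $R^1f_{T*}\cL$ is locally cyclic. If its Fitting ideal is zero, then it is invertible. So $f_{T*}\cL$ is invertible and commutes with base change, and $f_T^*f_{T*}\cL \to \cL$ is an isomorphism on every fibre. The converse is clear.
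\end{proof}

\section{Ramification of a multiple fibre}
\label{sec:ram}

The \emph{level} $i(\cL) \in \bN \cup \{\infty\}$ of $\cL \in \bfP(k)$ is the supremum of the $N$ such that $\cL \in \bfP^N$. We define the level $v(P)$ of $P \in \bfJ(k)$ in the same way. Let
\[ \Gamma_N = \Gamma \cap \bfP^N(k), \qquad \varphi(N) = \frac{1}{m} \sum_{j=1}^N \vert \Gamma_j \vert. \]
Since $\vert \Gamma_{N+1} \vert$ divides both $m$ and $m\varphi(N)$, every $n \in \bN$ equals $\varphi(N)$ for a unique $N = \psi(n)$. Set $\Gamma^n = \Gamma_{\psi(n)}$. As $\vert \Gamma_N \vert = m/\nu_N$, the virtual multiplicities are
\[ m_n = \vert \Gamma^n \vert. \]

\begin{lemma}\label{lem:sen}
Let $\cL \in \bfP(k)$.
\begin{enumerate}
\item[{\rm (i)}] $h^0(\cL\vert_{ND})$ is the number of integers $0 \leq b < N$ such that $b + i(\cL\cI^b) \geq N$.
\item[{\rm (ii)}] With the convention $t^{\infty} = 0$, we have
\[ H^1(X,\cL) \simeq \bigoplus_{b=0}^{m-1} R/\big( t^{\lfloor (b + i(\cL\cI^b))/m \rfloor} \big). \]
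\item[{\rm (iii)}] If $\cL \notin \Gamma$ and $N$ is the largest level in the coset $\cL\Gamma$, then $v(q(\cL)) = \varphi(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Filter $H^0(\cL\vert_{ND})$ by the subspaces $H^0(\cL\cI^b/\cL\cI^N)$. The $b$th quotient embeds in $H^0(\cL\cI^b\vert_D)$. By (\ref{eqn:mumford}), it has dimension $1$ if $\cL\cI^b$ is trivial on $(N-b)D$, and $0$ otherwise.

(ii) The length of $H^1(X,\cL)/t^j$ is $h^1(\cL\vert_{jmD}) = h^0(\cL\vert_{jmD})$. Sorting the integers in (i) by their classes modulo $m$, we find that it equals
\[ \sum_{b=0}^{m-1} \min\big( j, \lfloor (b + i(\cL\cI^b))/m \rfloor \big). \]
These lengths, for all $j$, determine the module.

(iii) By Lemma \ref{lem:theta}, the module $H^1(X,\cL\gamma)$ has length $v(q(\cL))$ for every $\gamma \in \Gamma$. We add up these lengths by using (ii) and the identity $\sum_{b=0}^{m-1} \lfloor (b+i)/m \rfloor = i$. This gives
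\[ m \, v(q(\cL)) = \sum_{\gamma \in \Gamma} i(\cL\gamma). \]
We may assume that $i(\cL) = N$. Then $i(\cL\gamma) = \min(N,i(\gamma))$, and the sum equals $m\varphi(N)$.
\end{proof}

The next result is the analog of the description of the norm on the graded pieces of a unit group \cite[V.6]{Se79}.

\begin{proposition}\label{prop:graded}
\begin{enumerate}
\item[{\rm (i)}] We have $\gr^N \bfP \neq 0$ if and only if $N \in \psi(\bN)$.
\item[{\rm (ii)}] The map $q$ sends $\bfP^{\psi(n)}$ to $\bfJ^n$, and induces an isogeny $q_n : \gr^{\psi(n)} \bfP \to \gr^n \bfJ$. The group of $k$-points of $\ker(q_n)$ is $\Gamma^n/\Gamma^{n+1}$.
\item[{\rm (iii)}] The identity component of $\ker(q_n)$ has order $m_{n+1}$. Thus, $q_n$ has degree $m_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $\gr^N \bfP \neq 0$, then it has a point outside the image of $\Gamma_N$. A lift $\cL$ of this point has level $N$, maximal in $\cL\Gamma$. So $\varphi(N)$ is an integer by Lemma \ref{lem:sen} (iii). Conversely, given $n$, Lemma \ref{lem:theta} (i) yields $\cL$ such that $v(q(\cL)) = n$, and then $\cL\Gamma$ contains a sheaf of level $\psi(n)$.

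(ii) By (i), we have $\bfP^{\psi(n)+1} = \bfP^{\psi(n+1)}$. As the groups $\bfP^N$ are reduced, the assertions may be checked on $k$-points, where they follow from Lemma \ref{lem:sen} (iii).

(iii) Set $N = \psi(n)$, and let $B = k[[x]]$ be the completed local ring of $\gr^N \bfP$ at the origin. Lift the tautological $B$-point to an invertible sheaf $\cL$ on $X' = X \otimes_R B[[t]]$; there is no obstruction, since $D$ is a curve. If $N \geq 1$, we take for $x$ a linear coordinate, so that $\cL$ is given on $(N+1)D_B$ by a cocycle $1 + x\epsilon$, where $\epsilon$ spans $H^1(\cI^N\vert_D)$.

By Lemma \ref{lem:theta} (ii), the Fitting ideal of $H^1(X',\cL)$ is generated by $t^n\theta$, where $\theta$ reduces modulo $t$ to a local equation of $\ker(q_n)$. So we have to compute $\lambda = \dim_k B[[t]]/(t,\theta)$.

For $j \in \bZ$, let $Q_j$ be the image of $H^1(X',\cL\cI^j)$ in $H^1(X',\cL)[1/t]$; then $Q_m = tQ_0$. The modules $Q_0$ and $B[[t]]/(\theta)$ have no $t$-torsion, and have the same length at every prime of height $1$. Hence their reductions modulo $t$ have the same length, that is,
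\[ \lambda = \sum_{j=0}^{m-1} \dim_k Q_j/Q_{j+1}. \]
The $t$-power torsion of $H^1(X',\cL\cI^j)$ is the union of the kernels of the maps to $H^1(X',\cL\cI^{j-l})$, $l \geq 0$. So $Q_j/Q_{j+1}$ is the cokernel of the boundary map
\[ \partial : \bigcup_{l \geq 0} H^0(\cL\cI^{j-l}/\cL\cI^j) \longrightarrow H^1(\cL\cI^j\vert_{D_B}). \]
This union is attained for $l = N$. Indeed, for $l > N$, a section of $\cL\cI^{j-l}/\cL\cI^j$ with nonzero restriction to $D_B$ would trivialize $\cL\cI^{j-l}$ on $(N+1)D$ over the fraction field of $B$. This is impossible, since $\cL$ defines a nonconstant point of $\bfP_{N+1}$.

If $N = 0$, we obtain $Q_j/Q_{j+1} = H^1(\cL\cI^j\vert_{D_B})$. This vanishes unless $\cI^j\vert_D$ is trivial. In that case it equals $B/(x)$, because $\cL\vert_{D_B}$ is nontrivial modulo $x^2$, so that the section $1$ does not extend to first order. Thus, $\lambda = \vert \Gamma_1 \vert = m_1$.

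If $N \geq 1$, then $\cL$ is trivialized on $ND_B$, and
\[ \partial = \partial_0 + x\partial_1 : H^0(\cI^{j-N}/\cI^j) \otimes_k B \longrightarrow H^1(\cI^j\vert_D) \otimes_k B. \]
Here $\partial_0$ is the boundary map for the trivial sheaf, and $\partial_1$ is the cup product with $\epsilon$. The target has rank at most $1$ and the cokernel has finite length. Therefore, this length is
\[ \dim_k {\rm coker}(\partial_0) = h^1(\cI^{j-N}\vert_{(N+1)D}) - h^1(\cI^{j-N}\vert_{ND}). \]
By Lemma \ref{lem:sen} (i), we have $\sum_{\gamma \in \Gamma} h^1(\gamma\vert_{MD}) = \sum_{l=1}^M \vert \Gamma_l \vert$ for all $M$. Summing over $j$ now gives $\lambda = \vert \Gamma_{N+1} \vert = m_{n+1}$.
\end{proof}

In particular, $m_n$ is a power of $p$ for $n \geq 1$, and $q : \bfP^{\psi(n)} \to \bfJ^n$ is an isomorphism as soon as $m_n = 1$. By d\'evissage, we obtain:

\begin{corollary}\label{cor:kernel}
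The map $q : \bfP \to \bfJ$ is surjective, and its kernel $\bfN$ is a finite group scheme of order $\prod_n m_n$, with $\bfN(k) = \Gamma$. The identity component of $\bfN$ is an iterated extension of the infinitesimal subgroup of order $m_1$ of $\bfPic^0_D$ and of the $\bfalpha_{m_n}$, $n \geq 2$.
\end{corollary}

By Proposition \ref{prop:graded} (i), we have $\Gamma_N = \Gamma^n$ for $\psi(n-1) < N \leq \psi(n)$. Hence
\begin{equation}\label{eqn:psi}
\psi(n) = \sum_{j=1}^n m/m_j.
\end{equation}

Next, a generator $\omega$ of $\Lie(J)^{\vee} \subset H^1(\cO_{X_K})^{\vee}$ may be viewed as a rational section of $\omega_{X/S}$. Its divisor is $dD$ for some integer $d$.

\begin{proposition}\label{prop:can}
We have $d = m\ell + a = \sum_{n \geq 0} (m - m/m_n)$. The torsion submodule of $H^1(X,\cO_X)$ is isomorphic to
\[ \bigoplus_{b=1}^{m-1} R/\big( t^{\lfloor (b + i_b)/m \rfloor} \big),
\quad \text{where} \quad i_b = \sum_{n \geq 1, \ m \mid bm_n} m/m_n. \]
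\end{proposition}

\begin{proof}
We have $\Lie(\bfP) = H^1(X,\cO_X)$, and $\Lie(\bfP^N)$ is the image of $H^1(X,\cI^N)$. Also, $\Lie(\bfJ^n) = t^n\Lie(J) \subset H^1(\cO_{X_K})$, and $\Lie(q)$ is the restriction to the generic fibre. By relative duality, the image of $H^1(X,\cI^N)$ in $H^1(\cO_{X_K})$ is the dual lattice of
\[ H^0(X,\omega_{X/S} \otimes \cI^{-N}) = t^{-\lfloor (d+N)/m \rfloor} R \, \omega. \]
So $\Lie(q)$ maps $\Lie(\bfP^N)$ onto $t^{\lfloor (d+N)/m \rfloor} \Lie(J)$. For large $n$, this exponent equals $n$ if $N = \psi(n)$, and $n+1$ if $N = \psi(n)+1$. Thus, $d + \psi(n) + 1 = m(n+1)$, and (\ref{eqn:psi}) gives the formula for $d$.

The kernel and cokernel of $\Lie(q)$ have the same dimension, since they coincide with those for the isogeny $\bfP_{\psi(n)} \to \bfJ_n$ when $n$ is large. These dimensions are $\ell$ and $\lfloor d/m \rfloor$. As $a \equiv d$ modulo $m$, we obtain $d = m\ell + a$. Finally, $i(\cI^b) = i_b$ by (\ref{eqn:psi}), so the last assertion follows from Lemma \ref{lem:sen} (ii).
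\end{proof}

This proves (\ref{eqn:la}), and shows that the fibre is tame if and only if $m_1 = 1$. For a fibration over a projective curve $Y$, we get
\[ \omega_{X/Y} \simeq f^*\Lie(J)^{\vee} \otimes \cO_X\big( \textstyle\sum_y d_y D_y \big). \]
The map $R^1f_*\cO_X \to \Lie(J)$ has kernel and cokernel of equal length, so that $\chi(\cO_X) = -\deg \Lie(J)$. This yields (\ref{eqn:can}).

\begin{remark}
For smooth generic fibres, the equality of these two lengths is proved in \cite{LLR04}. The formula for the torsion has the same shape as that of Sen \cite{Sen69} for the first cohomology of the ring of integers in a cyclic extension. Zimmermann \cite{Zi19} applied Sen's formula to wild fibres in the cases of multiplicative and ordinary reduction.
\end{remark}

\section{Local duality}
\label{sec:duality}

In this section and the next one, commutative pro-algebraic groups are taken up to purely inseparable isogenies, as in \cite{Se60}. For a connected such group $\bfG$, let $\bfG^* = \Ext^1(\bfG,\bQ/\bZ)$. We use the following facts from loc.~cit.
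\begin{itemize}
\item The functor $\bfG \mapsto \bfG^*$ is exact on short exact sequences of connected groups.
\item An isogeny $\bfG' \to \bfG$ with kernel $F$ induces a surjection $\bfG^* \to \bfG'^*$ with kernel $\Hom(F,\bQ/\bZ)$. So every homomorphism with finite kernel induces a surjection.
\item $\bG_a^* \simeq k$ consists of the Artin--Schreier covers $y^p - y = cx$, $c \in k$.
\end{itemize}
Given a perfect field $k' \supset k$, a class $\chi \in \bfG^*$ has a fibre $\chi(P) \in H^1(k',\bQ/\bZ)$ at every $P \in \bfG(k')$. It is determined by its fibre at the generic point.

Embed $\Gamma$ in $\bQ/\bZ$ by $\cO_X(D) \mapsto 1/m$. Then the isogeny $q$ defines a class
\[ \chi_{\xi} \in \bfJ^*. \]
Its restriction to $\bfJ^n$ comes from the connected cover $\bfP^{\psi(n)}$ with group $\Gamma^n$. Therefore,
\begin{equation}\label{eqn:order}
m_n \text{ is the order of the restriction of } \chi_{\xi} \text{ to } \bfJ^n.
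\end{equation}

For $k'$ as above, set $K' = k'((t))$. Recall the exact sequence \cite[XII.3]{Se79}
\[ 0 \longrightarrow \Br(k') \longrightarrow \Br(K') \stackrel{\res}{\longrightarrow} H^1(k',\bQ/\bZ) \longrightarrow 0. \]
For $P \in E(K')$, let $\langle P,\xi \rangle \in \Br(K')$ be the obstruction to representing $P$ by an invertible sheaf on $X_{K'}$. We ignore signs that depend only on conventions.

\begin{lemma}\label{lem:res}
We have $\chi_{\xi}(P) = \res \langle P,\xi \rangle$ for all $P \in \bfJ(k')$.
\end{lemma}

\begin{proof}
Over a finite Galois extension $k''/k'$, the point $P$ lifts to an invertible sheaf $\cL$ on $X \otimes_R k''[[t]]$. For $\sigma$ in the Galois group, choose an isomorphism $\sigma^*\cL \simeq \cL(b_{\sigma}D)$. Then $\chi_{\xi}(P)$ is the character $\sigma \mapsto b_{\sigma}/m$. On the generic fibre, the coboundary of these isomorphisms is a cocycle $c_{\sigma,\tau} \in k''((t))^{\times}$ that represents $\langle P,\xi \rangle$. Its valuation is $(b_{\sigma} + b_{\tau} - b_{\sigma\tau})/m$. This is the image of our character under $H^1(k',\bQ/\bZ) \simeq H^2(k',\bZ)$, as required.
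\end{proof}

\begin{theorem}\label{thm:duality}
The map $H^1(K,E) \to \bfJ^*$, $\xi \mapsto \chi_{\xi}$ is an isomorphism of groups.
\end{theorem}

For elliptic curves, Bertapelle and Tong \cite{BT14} showed that this map is an injective homomorphism, bijective on the prime-to-$p$ parts. The two groups are also known to be isomorphic by Shafarevich duality \cite{Bes78, Ber03, Su20}. We give a direct proof, since we need this particular map on the $p$-parts, as well as the quasi-elliptic case.

\begin{proof}
A point $P \in E(K')$ defines an invertible sheaf $\cL_P$ of degree $0$ on $\bar{E}_{K'}$, whose class is invariant under translations. The lifts of the translations to $\cL_P$ form an extension $\Theta_P$ of $E_{K'}$ by $\bG_m$. It is commutative, as $E$ has no nontrivial character over an algebraic closure. Descending $\cL_P$ to the twist of $\bar{E}$ by $\xi$ amounts to lifting $\xi$ to a $\Theta_P$-torsor. So $\langle P,\xi \rangle$ is the coboundary of $\xi$ for this extension. In particular, it is additive in $\xi$, and so is $\chi_{\xi}$ by Lemma \ref{lem:res}.

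If $\chi_{\xi} = 0$, then $m = 1$. So $X_K$ has a divisor of degree $1$, hence a rational point, and $\xi = 0$. It remains to show that the image $\Lambda$ of our map is $\bfJ^*$.

Let $G \subset E$ be a finite subgroup scheme. The splittings of $\Theta_P$ over $G$ form a torsor $\delta(P)$ under the Cartier dual $G^{\vee}$. It is additive in $P$, and is the fibre at $P$ of a $G^{\vee}$-torsor $\delta$ over $E$. For $\beta \in H^1(K,G)$, we have
\[ \langle P,\beta \rangle = \delta(P) \cup \beta. \]
If $E$ is an elliptic curve, then $\delta$ is the dual of the isogeny $\phi : E \to E' = E/G$.

\emph{Step 1: $G = \bZ/p\bZ$ or $\bfalpha_p$.} Then $H^1(K',G^{\vee})$ equals $K'^{\times}/K'^{\times p}$ or $K'/K'^p$, and embeds in $K'dt$ via $g \mapsto dg/g$ or $g \mapsto dg$. The torsor $\delta$ has local equations $y^p = g$, and the corresponding forms glue to a section $\eta$ of $\Omega^1_{E/k}$ such that $\delta(P) = P^*\eta$. Some multiple $t^N\eta$ extends to $J$. So $\delta$ defines a homomorphism from $\bfJ$ to $t^{-N}k[[t]]dt$, viewed as a product of copies of $\bG_a$.

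If $\beta$ is given by $y^p - y = b$ or $y^p = b$, where $b \in K$, then $\res(\delta(P) \cup \beta)$ is the Artin--Schreier class of $\Res(b \, \delta(P)) \in k'$; see \cite[XIV.5]{Se79} and \cite[III.6]{Mil06}. Every continuous linear form on $t^{-N}k[[t]]dt$ is given by such a residue. Therefore, $\Lambda$ contains the image of $(\bfJ/\ker\delta)^*$.

\emph{Step 2: the quasi-elliptic case.} The Frobenius kernel $G$ of $E$ is isomorphic to $\bfalpha_p$. By Step 1, it suffices to show that $\delta$ has finite kernel on $E(K)$. If $\delta(P) = 0$, then $\Theta_P$ is pulled back from $E/G = E^{(p)}$, and hence so is $\cL_P\vert_E$. The curve $\bar{E}^{(p)}$ is not normal, since $\bar{E}$ is not smooth. So its normalization has genus $0$, and the affine curve $E^{(p)}$ has finite Picard group. Finally, $\cL_P\vert_E$ determines $P$, because $\bar{E}$ is regular and $\bar{E} \setminus E$ is a single point.

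\emph{Step 3: isogenies of prime degree.} From now on, $E$ is an elliptic curve. Let $G$ be $\bZ/p\bZ$, $\bfalpha_p$, or $\bfmu_l$ for a prime $l$ (possibly $p$). We claim that $\Lambda$ contains the kernel of the map $\bfJ^* \to \bfJ'^*$ induced by $\phi^{\vee} : E' \to E$.

The subgroup $\bfH = \phi^{\vee}(\bfJ')$ has finite index in $\ker\delta \subset \bfJ$. In the first two cases, $\bfJ' \to \bfH$ is bijective, so the kernel in question is $(\bfJ/\bfH)^*$ and the claim follows from Step 1.

Let $G = \bfmu_l$. We first check that $(\bfJ/\bfH)^* \subset \Lambda$. If $l \neq p$, then $\bfH = \bfJ$. If $l = p$, then $\delta(P) \in H^1(K',\bZ/p\bZ)$ is uniquely the sum of an unramified class and of the class of $\sum \gamma_j(P)t^{-j}$, where $j > 0$ is prime to $p$. Locally on $J$, the torsor $\delta$ has an equation $y^p - y = g$ with $g \in t^{-N}\cO_J$. The $\gamma_j(P)$ are obtained from the polar coefficients of $g(P)$ by taking $p$-power roots and sums. So they define a homomorphism from $\bfJ$ to a finite product of copies of $\bG_a$, with kernel $\ker\delta$. For $\beta \in 1 + tR$, write $d\beta/\beta = \sum b_j t^{j-1}dt$. Then $\res(\delta(P) \cup \beta)$ is the class of $\sum b_j\gamma_j(P)$, and the $b_j$ with $j$ prime to $p$ can be chosen freely. This gives the inclusion.

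Now take $\beta = t$. For $P \in \bfH(k')$, the torsor $\delta(P)$ is unramified, induced from the fibre of $\bfJ' \to \bfH$ at $P$, and $\res(\delta(P) \cup t) = \delta(P)$. So the restriction of $\chi_{\beta}$ to $\bfH$ generates the kernel of $\bfH^* \to \bfJ'^*$. This proves the claim.

\emph{Step 4: conclusion.} Fix a prime $l$, and assume that multiplication by $l$ is a composition of isogenies as in Step 3. For such an isogeny, we have $\chi_{\phi(\xi)} = (\phi^{\vee})^*\chi_{\xi}$. Moreover, $H^1(K,E) \to H^1(K,E')$ is surjective, as $H^2(K,G) = 0$. So if $(\phi^{\vee})^*\chi$ comes from $H^1(K,E')$, then $\chi \in \Lambda$ by Step 3. By induction on the number of isogenies, $\Lambda$ contains the $l$-primary part of $\bfJ^*$.

In general, our assumption holds over a finite separable extension $L/K$. Let $\bfJ_L$ be the group attached to $E_L$. The map $\bfJ \to \bfJ_L$ is injective on points, so $\bfJ_L^* \to \bfJ^*$ is surjective. For $\xi \in H^1(L,E)$ and $P \in E(K')$, we have $\langle P, {\rm cor}(\xi) \rangle = {\rm cor}\langle P,\xi \rangle$, and corestriction preserves residues since $L/K$ is totally ramified. Thus, $\chi_{{\rm cor}(\xi)}$ is the restriction of $\chi_{\xi}$ to $\bfJ$. This completes the proof.
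\end{proof}

\begin{remark}
Define the \emph{conductor} $c(\xi)$ as the least $n$ such that $\chi_{\xi}$ vanishes on $\bfJ^n$. By (\ref{eqn:order}), the first part of Proposition \ref{prop:can} takes the form of a conductor--discriminant formula:
\[ m\ell + a = \sum_{j=0}^{m-1} c(j\xi). \]
\end{remark}

\section{Classification}
\label{sec:class}

By Theorem \ref{thm:duality} and (\ref{eqn:order}), it remains to describe multiplication by $p$ on the filtered group $\bfJ^*$. This is parallel to the determination of the breaks of cyclic extensions of local fields, see \cite{Sch37, Mik81}.

Let $E$ be an elliptic curve over $K$. Choose a minimal Weierstrass equation, with all $a_i \in tR$ if the reduction is additive. Then $J$ is the smooth locus of the Weierstrass model. We have
\[ x(pP) = \Phi(x(P))/\Psi(x(P))^2, \]
where $\Phi, \Psi \in R[x]$ are weighted homogeneous in $x$ and the $a_i$, and $\Phi$ is monic of degree $p^2$. In terms of $z = -x/y$, the series $[p](z)$ starts with $Hz^p$, where $H$ is the Hasse invariant. So the division polynomial $\Psi = \sum b_jx^j$ has degree at most $(p^2-p)/2$, and its coefficient in that degree is $\pm H$. We set $h = v(H) \in \bN \cup \{\infty\}$ and
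\[ e = \begin{cases} 0 & \text{for good reduction,} \\ \infty & \text{for multiplicative reduction,} \\ v(b_0) & \text{for additive reduction.} \end{cases} \]
We define $\rho$ and $\cB$ as in the introduction, and say that $n$ is \emph{critical} if $pn + h = p^2n + e$.

\begin{remark}
For $p \geq 5$, replacing $e$ with $(p^2-1)v(\Delta)/12$ changes neither $\rho$ nor $\cB$. This is clear for semistable reduction. For additive reduction, take a short Weierstrass equation. It becomes semistable over an extension of $K$, after scaling by an element of valuation $\lambda > 0$. If the new reduction is supersingular, then $\Psi$ reduces to a nonzero constant, and both values of $e$ equal $(p^2-1)\lambda$. Otherwise, both are at least $(p^2-1)\lambda > (p-1)\lambda = h$, so that $\rho(n) = pn + h$ and no $n$ is critical.
\end{remark}

\begin{lemma}\label{lem:rho}
Multiplication by $p$ sends $\bfJ^n$ to $\bfJ^{\rho(n)}$, and induces an isogeny $\gr^n \bfJ \to \gr^{\rho(n)} \bfJ$. Its kernel has $p$ points if $n$ is critical, and one point otherwise.
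\end{lemma}

\begin{proof}
If $n = 0$ and the reduction is semistable, this is a statement on $J_k$, and $0$ is critical exactly when $J_k$ is an ordinary elliptic curve.

In all other cases, a point $P$ of level $n$ satisfies $z(P) = t^nw$ with $w \in R^{\times}$, and the reduction $\bar{w}$ is an additive coordinate on $\gr^n \bfJ$. Moreover, $xz^2$ and $\Phi(x)/x^{p^2}$ take values in $1 + tR$ at $P$. Let
\[ \rho'(n) = \min_j \big( v(b_j) + (p^2 - 2j)n \big). \]
This is positive, and strictly increasing in $n$. The formula for $x(pP)$ shows that $pP$ has level at least $\rho'(n)$, and that the induced map $\gr^n \bfJ \to \gr^{\rho'(n)} \bfJ$ is
\[ \bar{w} \longmapsto \pm \sum \bar{b}_j \, \bar{w}^{p^2-2j}. \]
Here the sum runs over the $j$ that attain the minimum, and $\bar{b}_j$ is the leading coefficient of $b_j$. This polynomial is additive, and its exponents lie between $p$ and $p^2$. So only these two exponents can occur. Thus, $\rho'(n) = \min(pn + h, p^2n + v(b_0))$, and the kernel has $p$ points if the two terms are equal, and one point otherwise.

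This settles the additive case. For supersingular reduction we have $v(b_0) = 0 = e$. For ordinary or multiplicative reduction we have $h = 0$ and $n \geq 1$, so that the first term is strictly smaller.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:class}}.
If $E$ is quasi-elliptic, then $\bfJ$ is killed by $p$, and hence so is $\bfJ^*$. Every $\gr^n \bfJ$ is isomorphic to $\bG_a$, so that every break occurs.

Let $E$ be an elliptic curve. The prime-to-$p$ part of $\bfJ^*$ is that of $J_k^*$. It vanishes if $J_k \simeq \bG_a$, and otherwise contains elements of every order prime to $p$. This accounts for (i).

Let $W$ be the $p$-primary part of $\bfJ^*$, and $W_u$ the subgroup of classes that vanish on $\bfJ^{u+1}$. Then $W_{-1} = 0$, and $W_u/W_{u-1}$ is the $p$-primary part of $(\gr^u \bfJ)^*$. Say that $\chi$ has \emph{break} $u$ if $\chi \in W_u \setminus W_{u-1}$. If $\chi$ is the $p$-primary component of $\chi_{\xi}$, then $u_j$ is the break of $p^{r-j}\chi$ by (\ref{eqn:order}).

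By Lemma \ref{lem:rho}, we have $pW_u \subset W_{n-1}$ for $u < \rho(n)$. Moreover, the map
\[ p : W_{\rho(n)}/W_{\rho(n)-1} \longrightarrow W_n/W_{n-1} \]
is surjective, and is injective if and only if $n$ is not critical. By induction on $n$, we get
\begin{equation}\label{eqn:pW}
pW_u = 0 \ \text{ if } u < \rho(0), \qquad pW_u = W_n \ \text{ if } \rho(n) \leq u < \rho(n+1).
\end{equation}
There is an element of order $p$ and break $u$ if and only if the map $W_u/W_{u-1} \to pW_u/pW_{u-1}$ is not injective. If $u \notin \rho(\bN)$, then the source is $\bG_a^* \neq 0$ and the target is zero. If $u = \rho(n)$, then this is the map displayed above. So the breaks of the elements of order $p$ form the set $\cB$. This accounts for (ii).

Finally, let $\chi' \in W$ have break $n$. By (\ref{eqn:pW}), the equation $p\chi = \chi'$ has a solution of break $\rho(n)$, and none of smaller break. The other solutions are obtained by adding elements of order $p$. So the breaks of the solutions are exactly $\rho(n)$ and the elements of $\cB$ larger than $\rho(n)$. The theorem follows by induction on $r$.
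\qed

\begin{example}
For multiplicative reduction, $\rho(n) = pn$ and $\cB$ consists of the integers prime to $p$. For ordinary reduction, one adds $0$ to this set. For a constant supersingular curve, $\rho(n) = p^2n$ and $\cB$ consists of the integers not divisible by $p^2$.

Let $p = 2$, so that $\Psi = a_1x + a_3$. A wild double fibre with $(\ell,a) = (1,0)$ has break $1$. So it exists over an elliptic curve with additive reduction if and only if $v(a_1)$ and $v(a_3)$ are both equal to $1$, or both at least $2$.
\end{example}

\begin{remark}
Let $E$ be an elliptic curve over $k(Y)$ having a place of bad reduction. Then the map $H^1(k(Y),E) \to \bigoplus_y H^1(K_y,E)$ is surjective \cite[Cor.~5.4.6]{CD89}. So any finite collection of fibres allowed by Theorem \ref{thm:class}, at prescribed points, is the set of multiple fibres of a projective surface with Jacobian $E$.
\end{remark}

\section{The Picard scheme}
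\label{sec:pic}

We return to a genus one fibration $f : X \to Y$ over a projective curve, and denote the local objects at $y$ with a subscript. The stack $\cP$, the group scheme $J$ and the map $q$ are defined over $Y$.

Let $\bfPic'_X \subset \bfPic_X$ be the open subgroup of classes having degree $0$ on all vertical curves. Let $\bfS$ be the group scheme of sections of $J \to Y$; it is locally of finite type, with Lie algebra $H^0(Y,\Lie(J))$. We have a homomorphism $q : \bfPic'_X \to \bfS$, whose kernel we denote by $\bfV$. Finally, set $\bfV^{\tau} = \bfV \cap \bfPic^{\tau}_X$ and $M = \lcm_y(m_{y,0})$.

\begin{proposition}\label{prop:vertical}
There are exact sequences of group schemes
\[ 0 \longrightarrow \bfPic_Y \longrightarrow \bfV \longrightarrow \prod_y \bfN_y \longrightarrow 0, \]
\[ 0 \longrightarrow \bfV^{\tau}/\bfPic^0_Y \longrightarrow \prod_y \bfN_y \longrightarrow \tfrac{1}{M}\bZ/\bZ \longrightarrow 0. \]
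\end{proposition}

\begin{proof}
The map $\bfV \to \prod_y \bfN_y$ is given by restriction. It suffices to check that the first sequence is exact on $A$-points, for every finite local $k$-algebra $A$. Let $U \subset Y$ be a dense open subset over which the fibres are geometrically integral; then $\bfN_y = 0$ for $y \in U$.

The first map is injective, as $f_*\cO_{X_A} = \cO_{Y_A}$. Any $\cL \in \bfV(A)$ is a pullback over $U_A$, by Lemma \ref{lem:theta} (iii). If $\cL$ is also trivial over $A[[t_y]]$ for all $y \notin U$, then flat base change shows that $f_*\cL$ is invertible and $\cL \simeq f^*f_*\cL$. This gives exactness in the middle.

Next, let $\cL_y \in \bfN_y(A)$ be given for all $y \notin U$. By the same lemma, $\cL_y$ is trivial over the local ring $A((t_y))$. By formal gluing, these sheaves and the trivial sheaf over $U_A$ define an invertible sheaf $\cL$ on $X_A$. The section $q(\cL)$ vanishes on $U_A$, and hence everywhere. This gives surjectivity.

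Every $k$-point of $\bfV$ is numerically equivalent to a rational multiple of $F$. This defines a surjective homomorphism $\bfV \to \frac{1}{M}\bZ$ with kernel $\bfV^{\tau}$, which extends the degree on $\bfPic_Y$. The second sequence follows.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:pic}}.
By Proposition \ref{prop:vertical} and Corollary \ref{cor:kernel}, it suffices to show that $q$ vanishes on $\bfPic^{\tau}_X$. As $\deg \Lie(J) = -\chi(\cO_X) < 0$, the group scheme $\bfS$ is \'etale. So we only have to consider $k$-points. Let $\cL$ be numerically trivial, and assume that $q(\cL) \neq 0$. Then $\cL$ has no cohomology on the generic fibre, so $f_*\cL = 0$ and $R^1f_*\cL$ is torsion. Thus, $\chi(\cO_X) = \chi(\cL) \leq 0$, a contradiction.
\qed

\medskip

We have not determined the extensions between the factors of $\bfN_y$, and hence not its isomorphism class.

\section{Equivariantly normal curves}
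\label{sec:curves}

Let $E_0$ be an elliptic curve over $k$, and $G \subset E_0$ a finite subgroup scheme acting faithfully on a projective $G$-normal curve $Z$ with quotient $Y$. Then $X = E_0 \times^G Z$ is a smooth surface, and $f : X \to Y$ is a genus one fibration with $J = E_0 \times Y$, see \cite{Br24a, FM}. Moreover, $m_{y,0}$ is the order of the stabilizer of any point of $Z$ above $y$ \cite[Thm.~A]{FMM}.

The action of $E_0$ on $X$ defines a homomorphism $\alpha : E_0 \to \Alb(X)$. Its kernel $G'$ is contained in $G$, since $X$ maps to $E_0/G$.

\begin{proposition}\label{prop:curves}
\begin{enumerate}
\item[{\rm (i)}] We have
\[ 2p_a(Z) - 2 = \vert G \vert \, \Big( 2g(Y) - 2 + \sum_{y,n} \big( 1 - \frac{1}{m_{y,n}} \big) \Big). \]
\item[{\rm (ii)}] The group scheme $\bfPic^{\tau}_X/(\bfPic^0_X)_{\red}$ is the quotient of $\bfV^{\tau}/\bfPic^0_Y$ by a subgroup isomorphic to the Cartier dual of $G'$. Its order is
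\[ \frac{\prod_{y,n} m_{y,n}}{M \, \vert G' \vert}. \]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The curve $Z$ is a fibre of $X \to E_0/G$, so that $Z^2 = 0$ and $Z \cdot F = \vert G \vert$. Also, $\chi(\cO_X) = 0$. So the assertion follows from (\ref{eqn:can}) by adjunction.

(ii) The identity component of $\bfS$ is $E_0$, and its group of components $\Hom(\Alb(Y),E_0)$ is torsion-free. So $q$ maps $\bfPic^{\tau}_X$ to $E_0$. This map is the restriction to a general fibre; on the abelian variety $(\bfPic^0_X)_{\red}$, it is the surjection $\alpha^{\vee}$. Hence
\[ \bfPic^{\tau}_X/(\bfPic^0_X)_{\red} \simeq \bfV^{\tau}/\ker(\alpha^{\vee}). \]
Now $\ker(\alpha^{\vee})$ is an extension of $G'^{\vee}$ by an abelian variety. The latter is the reduced identity component of $\bfV^{\tau}$, that is, $\bfPic^0_Y$. We conclude by Proposition \ref{prop:vertical} and Corollary \ref{cor:kernel}.
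\end{proof}

The sequences in (i) are subject to Theorem \ref{thm:class}, with $\rho(n) = pn$ if $E_0$ is ordinary and $\rho(n) = p^2n$ if it is supersingular. If $G$ is diagonalizable, then all fibres are tame \cite{FM}, and (i) is the Hurwitz formula of \cite{Br24b}.

\begin{example}
Let $p = 2$, and let $G = \bZ/2\bZ$ act on an elliptic curve $Z$ by the sign involution; then $X$ is an Igusa surface and $G' = G$. If $Z$ is ordinary, there are two wild fibres with virtual multiplicities $(2,2)$. If $Z$ is supersingular, there is one, with $(2,2,2,2)$. In both cases, the group scheme in (ii) has order $4$. The complex bielliptic surface of the same type has four double fibres, and its N\'eron--Severi group has torsion of order $4$.
\end{example}

\section{Deformations}
\label{sec:def}

We use the notation of Theorem \ref{thm:def}. Let $\pi$ be a uniformizer of $V$, and $L$ its fraction field. Denote by $Y_0$ and $Y_1$ the special and geometric generic fibres of $\cY$. The morphism $\cX \to \cY$ is flat, since it is so on the fibres over $V$. Let $\cU \subset \cY$ be the open subset over which its fibres are geometrically integral.

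\begin{lemma}\label{lem:family}
There is a smooth group algebraic space $\cJ$ over $\cY$ which restricts to $\bfPic^0_{\cX/\cY}$ over $\cU$, and to the identity components of the N\'eron models over $Y_0$ and $Y_1$.
\end{lemma}

\begin{proof}
Define the smooth stack $\cP$ over $\cY$ and the locally principal substack $\Theta \subset \cP$ as in Section \ref{sec:gof}. By Lemma \ref{lem:theta} applied over $Y_0$ and $Y_1$, the substack $\Theta$ contains no fibre of $\cP \to \cY$. So it is flat over $\cY$. It is stable under tensor products and duals over the generic point, and hence everywhere by flatness.

Let $\cJ$ be the fppf sheaf $\cP/\Theta$. On a smooth atlas of $\cP$, congruence modulo $\Theta$ is a flat equivalence relation with quotient $\cJ$. By Artin's theorem on such quotients, $\cJ$ is an algebraic space. It is smooth over $\cY$, and its formation commutes with base change. Over $Y_0$ and $Y_1$, the map $q : \cP \to J$ is faithfully flat with kernel $\Theta$ by Lemma \ref{lem:theta} (i), (ii), so that $\cJ$ restricts to $J$. Over $\cU$, the proof of Lemma \ref{lem:theta} (iii) shows that $\Theta$ consists of the sheaves pulled back from the base, so that $\cJ$ is the relative Picard functor.
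\end{proof}

For a closed point $y$ of $Y_0$ or $Y_1$ and an integer $j \geq 1$, let $c_y(j)$ be the number of $n$ such that $m_{y,n}$ does not divide $j$. By (\ref{eqn:order}), this is the least $n$ such that $j\chi_{\xi_y}$ vanishes on $\bfJ_y^n$. The next statement is an analog of the Deligne--Laumon semicontinuity theorem for conductors.

\begin{proposition}\label{prop:semi}
For every closed point $y_0 \in Y_0$, we have $c_{y_0}(j) \leq \sum c_y(j)$, where $y$ runs over the closed points of $Y_1$ that specialize to $y_0$.
\end{proposition}

\begin{proof}
Write $\widehat{\cO}_{\cY,y_0} = V[[t]]$. After a finite extension of $V$, we may assume that the complement of $\cU$ in $\Spec V[[t]]$ is contained in the union of the closed point and of distinct sections $t = t_i$. Let $y_i \in Y_1$ be the corresponding points, and set
\[ c_i = c_{y_i}(j), \qquad c = \sum c_i, \qquad g = \prod (t - t_i)^{c_i}. \]
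Let $k' \supset k$ be a perfect field and $P_0 \in \bfJ^c_{y_0}(k')$. By Lemma \ref{lem:res}, it suffices to show that $j\langle P_0,\xi_{y_0} \rangle$ has residue zero.

Choose a complete discrete valuation ring $V' \supset V$ with uniformizer $\pi$ and residue field $k'$, and let $L'$ be its fraction field. Then $P_0$ lifts to a point $P \in \cJ(V'[[t]])$ that vanishes modulo $g$. For $c = 0$, this follows from smoothness. For $c > 0$, choose a formal coordinate $z$ of $\cJ$ along the zero section; then $z(P_0) = t^cw_0$, and we set $z(P) = gw$ for a lift $w$ of $w_0$.

On the preimage of $\cU$ in $\Spec V'[[t]]$, the obstruction to representing $P$ by an invertible sheaf is a Brauer class $\langle P \rangle$. Its restriction to $k'((t))$ is $\langle P_0,\xi_{y_0} \rangle$.

As $k$ is algebraically closed, $L' \otimes_L \bar{L}$ is a union of totally ramified extensions of $L'$. Let $\Omega$ be its perfect closure. Every finite subextension $L''$ of $\Omega/L'$ has residue field $k'$; we denote its ring of integers by $V''$.

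Expanding at $t = t_i$, the point $P$ defines an element of $\bfJ^{c_i}_{y_i}(\Omega)$. By Lemma \ref{lem:res} and the definition of $c_i$, the class $j\langle P \rangle$ has residue zero over $\Omega((t-t_i))$, and hence comes from $\Br(\Omega)$. The field $\Omega((t-t_i))$ is the completion of the henselian field $\bigcup_{L''} L''((t-t_i))$, and the Brauer group of the latter injects into that of its completion (see \cite{CS21}). So we may choose $L''$ such that, for all $i$, the class $j\langle P \rangle$ over $L''((t-t_i))$ comes from $\Br(L'')$.

Then $j\langle P \rangle$ is unramified at the primes $(t-t_i)$ of $V''[[t]]$, since the existence of an Azumaya order may be checked after completion. All other primes of height $1$ lie over $\cU$. By purity for regular local rings of dimension $2$ (see loc.~cit.), the class $j\langle P \rangle$ extends to $\Br(V''[[t]])$. Thus, $j\langle P_0,\xi_{y_0} \rangle$ extends to $\Br(k'[[t]])$, and its residue is zero.
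\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:def}}.
For $s = 0,1$, let $C_s(j) = \sum_{y \in Y_s} c_y(j)$. This is the number of virtual multiplicities over $Y_s$ that do not divide $j$. It is a periodic function of $j$, with mean value
\[ \sum_{y \in Y_s} \sum_n \big( 1 - \frac{1}{m_{y,n}} \big). \]
The two mean values are equal. Indeed, intersect (\ref{eqn:can}) with a relatively ample divisor on $\cX$; the intersection numbers, $g(Y)$ and $\chi(\cO_X)$ are constant in the family.

On the other hand, $C_0 \leq C_1$ by Proposition \ref{prop:semi}. Hence $C_0 = C_1$. Finally, $C_s(1) - C_s(j)$ counts the virtual multiplicities greater than $1$ that divide $j$. By M\"obius inversion, these numbers determine the virtual multiplicities.
\qed

\begin{remark}
The proof shows that Proposition \ref{prop:semi} is an equality. So the virtual multiplicities at $y_0$ are the union of those at the points that specialize to $y_0$. In particular, Theorem \ref{thm:class} restricts the sets of multiple fibres of a fibration in characteristic $0$ that can collide under good reduction. For example, at most one of the colliding multiplicities is not a power of $p$.
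\end{remark}

\end{document}
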